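\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\clm}[1]{\medskip\noindent{\bf Claim #1:} }

\title{The Ramsey number of the 4-cycle versus a book:\\ a problem of Faudree, Rousseau and Sheehan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The book $B_n^{(2)}$ is the union of $n$ triangles on a common edge. In 1978, Faudree, Rousseau and Sheehan proved that $q^2+q+2\le r(C_4,B^{(2)}_{q^2-q+1})\le q^2+q+4$ for every prime power $q$. They showed that the upper bound is attained for $q=3$ and asked whether it is attained for larger $q$. The question has remained open for every $q\ge5$. We answer it, and find the exact value, for all prime powers but one: if $q\ge4$ and $q\ne 11$, then
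$r(C_4,B^{(2)}_{q^2-q+1})=q^2+q+2$.
For $q=11$ the value is $134$ or $136$. The proof has two parts. We first show that a Ramsey graph on $q^2+q+2$ vertices extends to a regular $C_4$-free graph with one more vertex. We then prove an analogue of the Hoffman--Singleton theorem: a $d$-regular $C_4$-free graph on $d^2-d+3$ vertices with $d\ge2$ can exist only for $d\in\{2,4,12\}$. As a further consequence, we improve Parsons' upper bound for the Ramsey number of $C_4$ versus a star and obtain an infinite family of new exact values.
\end{abstract}

\section{Introduction}
Let $H_1$ and $H_2$ be graphs. We call $G$ an $(H_1,H_2)$-{\it Ramsey graph} if $H_1\not\subseteq G$ and $H_2\not\subseteq\overline G$. The {\it Ramsey number} $r(H_1,H_2)$ is one more than the largest order of such a graph. The {\it book} $B_n^{(k)}$ is obtained by joining all vertices of $K_k$ to $n$ new vertices. In particular, $B_n^{(1)}=K_{1,n}$.

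The study of $r(C_4,B_n^{(k)})$ began with stars. The graphs which give equality in the next theorem come from the polarity graph $ER_q$ of Erd\H{o}s, R\'enyi and S\'os \cite{ERS} and Brown \cite{Br}. For a prime power $q$, this is a $C_4$-free graph with $q^2+q+1$ vertices and minimum degree $q$.

\begin{theorem}[Parsons \cite{P75}]\label{pars}
We have $r(C_4,B_n^{(1)})\le n+\lfloor\sqrt{n-1}\rfloor+2$ for $n\ge2$, and $r(C_4,B^{(1)}_{m^2+1})\le m^2+m+2$ for $m\ge1$. If $q$ is a prime power, then equality holds for $n=q^2$ and for $m=q$, respectively.
\end{theorem}

Further exact values were found by Parsons \cite{P76} and by Zhang, Chen and Cheng \cite{ZCC1,ZCC2}. For example, $r(C_4,B^{(1)}_{m^2+t})$ is determined in \cite{ZCC2} for $t\in\{-2,0,1\}$ when $m+1\ge4$ is a power of two. On the side of upper bounds, Boza \cite{Bo} proved that $r(C_4,B^{(1)}_{m^2+3})\le m^2+m+4$ if $m\ge8$ and $m\equiv2\pmod 6$. Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{BEFRS} conjectured that $r(C_4,B_n^{(1)})-n-\sqrt n$ is not bounded from below.

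For $k=2$, Faudree, Rousseau and Sheehan \cite{FRS} showed that every prime power $q$ satisfies
\begin{equation}\label{frs}
q^2+q+2\le r(C_4,B^{(2)}_{q^2-q+1})\le q^2+q+4.
\end{equation}
Write $\mathcal G(q)$ for the family of $(C_4,B^{(2)}_{q^2-q+1})$-Ramsey graphs of order $q^2+q+3$, so that the upper bound is attained exactly when $\mathcal G(q)\neq\emptyset$. They found a graph in $\mathcal G(3)$ and raised the following problem.

\begin{problem}[Faudree, Rousseau and Sheehan \cite{FRS}]\label{prob}
For each prime power $q>3$, decide whether $\mathcal G(q)\ne\emptyset$.
\end{problem}

Tse \cite{Tse} obtained $r(C_4,B_{13}^{(2)})=22$, which settles $q=4$. All cases $q\ge5$ are listed as open in \cite{LLP,DLLP}. Those two papers give the first infinite families of exact values for $k\ge 2$, by means of the following bound.

\begin{theorem}[Li, Lin and Peng \cite{LLP}; Dou, Li, Lin and Peng \cite{DLLP}]\label{known}
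Let $n=q^2-kq+t+\binom k2-k$. Then $r(C_4,B_n^{(k)})\le q^2+t$ if $k=2$, $q\ge4$ and $0\le t\le q-1$. The same holds if $k\ge3$, $0\le t\le(1-\varepsilon)q$ and $q$ is large in terms of $k$ and $\varepsilon>0$.
\end{theorem}

In Theorem \ref{known} the order $q^2+t$ is less than $q^2+q+1$, and so a count of paths of length two rules out minimum degree $q+1$. Problem \ref{prob} corresponds to $k=2$ and $t=q+2$, where this count gives no contradiction. We prove that the bound $q^2+t$ still holds there.

\begin{theorem}\label{mainub}
For every integer $q\ge7$ with $q\neq11$, we have
\[
r(C_4,B^{(2)}_{q^2-q+1})\le q^2+q+2.
\]
\end{theorem}

This leads to a solution of Problem \ref{prob} for every prime power except $11$, and shows that the true value in \eqref{frs} is the lower bound.

\begin{theorem}\label{main}
Let $q\ge4$ and $q\ne11$. If $q$ is a prime power, or if $q+1$ is a power of two, then
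\[
r(C_4,B^{(2)}_{q^2-q+1})=q^2+q+2,
\]
and in particular $\mathcal G(q)=\emptyset$. For $q=11$, the Ramsey number is $136$ if there is a $12$-regular $C_4$-free graph on $135$ vertices, and it is $134$ otherwise.
\end{theorem}

The exception comes from the next theorem. A $d$-regular $C_4$-free graph has at least $d^2-d+1$ vertices. For $d\ge3$, the friendship theorem \cite{ERS} excludes this order, and Theorem \ref{pars} excludes the order $d^2-d+2$. For the following order we obtain an analogue of the theorem of Hoffman and Singleton \cite{HS} on Moore graphs.

\begin{theorem}\label{regular}
If $d\ge2$ and there is a $d$-regular $C_4$-free graph on $d^2-d+3$ vertices, then $d\in\{2,4,12\}$.
\end{theorem}

The pentagon and the line graph of the Petersen graph are examples for $d=2$ and $d=4$. We also lower the bound of Theorem \ref{pars} for two families of stars.

\begin{theorem}\label{stars}
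Let $m\ge4$ be an integer.

\noindent $(1)$ If $m\ne11$, then $r(C_4,B^{(1)}_{m^2+2})\le m^2+m+3$. Equality holds if $m+1$ is a power of two.

\noindent $(2)$ If $m$ is even, then $r(C_4,B^{(1)}_{m^2+3})\le m^2+m+4$.
\end{theorem}

The first exact value in (1) is $r(C_4,K_{1,51})=59$, which is left undecided in the tables of \cite{Bo}. Part (2) extends Boza's bound to all even $m\ge 4$.

\medskip
\noindent{\bf Remark 1:} We could not settle $q=11$. Mathon's elliptic semiplane \cite{Ma} gives a $12$-regular $C_4$-free bipartite graph with $135$ vertices in each class, so a proof of nonexistence would have to use the symmetry of the adjacency matrix. The conjecture from \cite{BEFRS} also remains open. The cases $q=4,5$ of Theorem \ref{main} rely on the published computations \cite{Tse,SXX}, and nothing else in this paper uses a computer.

\medskip
\noindent{\bf Remark 2:} The trace method used for Theorem \ref{regular} goes back to \cite{HS}. Matrix equations which involve an unknown union of cycles were studied for graphs near the Moore bound by Kov\'acs \cite{Ko} and by Conde and Gimbert \cite{CG}. In our setting a congruence modulo $4$ removes all irrational eigenvalues of the cycles. This leaves the infinite family of square degrees, which we exclude by comparing two eigenspaces modulo a prime.

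\medskip
In Section \ref{sec2} we deduce Theorems \ref{mainub} and \ref{main} from Theorem \ref{regular}. Section \ref{sec3} is independent of Section \ref{sec2} and proves Theorem \ref{regular}. Stars are treated in Section \ref{sec4}.

\medskip
\noindent{\bf Notation:} The graph under discussion has vertex set $V$ and adjacency matrix $A$. We write $N(v)$ for the neighborhood of $v$, $d(v)$ for its degree, and $G[X]$ for the subgraph induced by $X$. The identity matrix, the all-one matrix and the all-one vector are $I$, $J$ and $\one$. The indicator vectors of a set $X$ and of a vertex $x$ are $\one_X$ and $e_x$. We identify a symmetric $0/1$ matrix $D$ with its graph and put $D(v)=\{u:D_{uv}=1\}$.

\section{Proofs of Theorem \ref{mainub} and Theorem \ref{main}}\label{sec2}
\subsection{Proof of Theorem \ref{mainub}}
We shall complete a Ramsey graph to a regular graph, and the completion may create loops. A looped vertex is counted as its own neighbor, so a loop adds one to the degree. A graph with loops allowed is {\it linear} if any two distinct vertices have at most one common neighbor. Without loops, this means that the graph is $C_4$-free.

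Let $x$ be an unlooped vertex of a linear graph. Then $N(x)$ induces a disjoint union of isolated vertices, loops and single edges. Hence
\begin{equation}\label{parity}
d(x)\equiv|\{y\in N(x):N(x)\cap N(y)=\emptyset\}|+|\{y\in N(x):y\text{ is looped}\}|\pmod 2.
\end{equation}
If the graph is also $(q+1)$-regular, then $D=qI+J-A^2$ is the simple graph formed by the pairs with no common neighbor. It is regular of degree $|V|-(q^2+q+1)$. Since $AD=DA$, we have
\begin{equation}\label{comm}
|N(x)\cap D(y)|=|D(x)\cap N(y)|\qquad\text{for all }x,y\in V.
\end{equation}

Two kinds of completion can be excluded directly.

\begin{lemma}\label{excess1}
Let $q\ge4$. Every $(q+1)$-regular linear graph on $q^2+q+2$ vertices has more than two loops.
\end{lemma}
\pf The order is even, so the number of loops is even. It is not zero, by the second bound of Theorem \ref{pars}. Suppose that it is two. The graph $D$ is a perfect matching $x\leftrightarrow\bar x$, and $x\mapsto\bar x$ is an automorphism because $AD=DA$. Thus the two looped vertices are matched to each other and have no common neighbor. It follows that $2q$ unlooped vertices have one looped neighbor, and $q^2-q$ have none. By \eqref{parity}, every vertex $x$ in one of these two classes is adjacent to $\bar x$. Hence $t=\tr(AD)>2$.

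On the $(-1)$-eigenspace of $D$, the matrix $A$ has eigenvalues $\pm\sqrt{q+1}$ and trace $(2-t)/2\ne0$. So $q+1=\rho^2$ for a positive integer $\rho$ dividing $(2-t)/2$. On the $1$-eigenspace, $A$ has trace $(2+t)/2$, and its eigenvalues are $q+1$ (once) and $\pm\sqrt{q-1}$. As $q-1$ is not a square, we get $t=2q$. Now $\rho$ divides $q-1=\rho^2-2$, which is impossible for $q\ge4$. \epf

\begin{lemma}\label{oneloop}
Let $q\ge6$ be even. No $(q+1)$-regular linear graph on $q^2+q+3$ vertices has exactly one loop.
\end{lemma}
\pf Suppose that $z$ is the only looped vertex. The graph $D$ is a disjoint union of cycles, and none of them has length four. Indeed, if $x_0x_1x_2x_3$ were such a cycle and $y$ were the common neighbor of $x_0$ and $x_2$, then by \eqref{comm} both vertices of $D(y)$ would be adjacent to $x_1$ and to $x_3$.

By \eqref{parity}, each $x\notin N(z)$ is adjacent to exactly one vertex of $D(x)$. Since $q^2+q+3>5|N(z)|$, some cycle of $D$, written as a periodic sequence $(x_i)_{i\in\Z}$, has five consecutive terms outside $N(z)$. The six pairs $x_ix_{i+1}$ at these terms are alternately edges and non-edges. Put $a_{i,j}=A_{x_ix_j}$. After a shift of the indices, $a_{0,1}=a_{2,3}=a_{4,5}=1$ and $a_{1,2}=0$. By \eqref{comm},
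\[
a_{1,2}+a_{1,4}=a_{0,3}+a_{2,3}\qquad\text{and}\qquad a_{0,3}+a_{0,5}=a_{-1,4}+a_{1,4}.
\]
The first equation gives $a_{1,4}=1$ and $a_{0,3}=0$, and then the second gives $a_{0,5}=1$. Thus $x_1$ and $x_5$ are common neighbors of $x_0$ and $x_4$. As $x_1\ne x_5$ and $x_0\ne x_4$, this is a contradiction. \epf

The next lemma is the main step. Together with Theorem \ref{regular} for $d=q+1$, it proves Theorem \ref{mainub}.

\begin{lemma}\label{extend}
Let $q\ge7$, and let $G$ be a $(C_4,B^{(2)}_{q^2-q+1})$-Ramsey graph on $q^2+q+2$ vertices. Then $G$ is obtained by deleting a vertex from a $(q+1)$-regular $C_4$-free graph.
\end{lemma}
\pf Let $n=q^2-q+1$. Let $S$ be the set of vertices of degree $q$, and put $s=|S|$ and $\sigma(v)=|N(v)\cap S|$. We begin as in \cite{LLP}.

\clm{1} Two vertices of $S$ with a common neighbor are adjacent. Every vertex $v$ satisfies $\sigma(v)\le2$ and $d(v)\in\{q,q+1\}$.

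\medskip
\pf Two non-adjacent vertices of $S$ with a common neighbor would have $|V|-2-(2q-1)=n$ common non-neighbors. This proves the first statement, and $\sigma(v)\le2$ follows since $K_4\not\subseteq G$. A vertex of degree less than $q$ has at least $q^2+2$ non-neighbors. By Theorem \ref{pars} they contain a $B_n^{(1)}$ in $\overline G$, and so $B_n^{(2)}\subseteq\overline G$. Hence all degrees are at least $q$. Finally,
\[
q\,d(v)-2\le\sum_{u\in N(v)}(d(u)-1)\le|V|-1=q^2+q+1,
\]
which gives $d(v)\le q+1$. Only $q\ge4$ was used. \epf

It follows that $s$ is even and that each component of $G[S]$ is a clique with at most three vertices. Let $F=qI+J-A^2$. This is a symmetric $0/1$ matrix, and $F(v)$ consists of the vertices having no common neighbor with $v$, together with $v$ itself if $v\in S$. Its row sums are
\[
|F(v)|=1+\sigma(v)\quad(v\notin S),\qquad |F(u)|=q+2+\sigma(u)\quad(u\in S).
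\]
The identity $AF-FA=AJ-JA$ says that
\begin{equation}\label{key}
|N(v)\cap F(u)|=|F(v)\cap N(u)|+d(v)-d(u)\qquad\text{for all }u,v\in V.
\end{equation}
For $u\in S$, define
\[
T_u=S\setminus F(u),\qquad R_u=F(u)\setminus S,\qquad Y_u=\{y\in N(u)\setminus S:\sigma(y)=1\}.
\]
The sets $Y_u$ are pairwise disjoint, and $T_u\subseteq N(u)$ by Claim 1. If $T_u=\emptyset$, then $\sigma(u)\le1$ and $Y_u=N(u)\setminus S$. If $T_u\ne\emptyset$, then $u$ lies in a unique triangle with at least two vertices in $S$, and $Y_u$ consists of the $q-2$ neighbors of $u$ outside this triangle. In both cases $|Y_u|\ge q-2$. Moreover,
\begin{equation}\label{Rsize}
|R_u|=q+2+\sigma(u)+|T_u|-s.
\end{equation}
If $y\in Y_u$ and $x\in R_u$, then $u\in N(y)\cap F(x)$, so $x$ has a neighbor in $F(y)$ by \eqref{key}. In other words:
\begin{equation}\label{cover}
\text{for each $y\in Y_u$, the neighborhoods of the two vertices of $F(y)$ cover $R_u$.}
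\end{equation}
Call $v\in S$ a {\it partner} of $u\in S$ if $|N(v)\cap R_u|\ge3$. We allow $v=u$.

\clm{2} If $v$ is a partner of $u$, then $u$ is a partner of $v$, $Y_u\subseteq R_v$ and $Y_v\subseteq R_u$. No vertex has two partners.

\medskip
\pf Let $y\in Y_u$. By \eqref{cover}, two vertices of $N(v)\cap R_u$ are adjacent to the same vertex of $F(y)$, and this vertex must be $v$. Hence $Y_u\subseteq R_v$. So $u$ is a partner of $v$, and $Y_v\subseteq R_u$ by symmetry. As $s$ is even, $\sigma(u)+|T_u|\le2\sigma(u)\le s$. Thus $|R_u|\le q+2<2(q-2)$, and $R_u$ cannot contain two of the sets $Y_v$. \epf

We write $u^*$ for the partner of $u$, if it exists.

\clm{3} If $u\in S$ has no partner, then $T_u=\emptyset$.

\medskip
\pf For $v\notin S$, equation \eqref{key} gives
\begin{equation}\label{line}
|N(v)\cap R_u|=1+|F(v)\cap N(u)|-\sigma(v)+|N(v)\cap T_u|\le2+|N(v)\cap T_u|\le3.
\end{equation}
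Each vertex of $S$ has at most two neighbors in $R_u$. So $|R_u|\le6$ by \eqref{cover}.

Suppose that $T_u\ne\emptyset$. For any $w\in T_u$, the sets $N(y)\cap R_u$ with $y\in N(w)$ are pairwise disjoint, and by \eqref{line} they are nonempty for $y\in Y_w$. Hence $|R_u|\ge q-2\ge5$. By \eqref{cover}, some vertex $v$ has three neighbors in $R_u$, and by \eqref{line} it is adjacent to some $w\in T_u$. The same count for this $w$ gives $|R_u|\ge3+(q-3)\ge7$, a contradiction. \epf

\clm{4} If $u\in S$ has no partner, then $|R_u|\le2$, that is, $s\ge q+\sigma(u)$.

\medskip
\pf By Claim 3 and \eqref{line}, no vertex has three neighbors in $R_u$. So $|R_u|\le4$ by \eqref{cover}, and $s\ge q-2\ge 5$ by \eqref{Rsize}. Call a vertex a {\it secant} if it has two neighbors in $R_u$.

Let $v\notin S$ be a secant. Then $F(v)\subseteq N(u)$ by \eqref{line}. Suppose that $v$ has two neighbors $w_1,w_2\in S$. They form a component of $G[S]$, so $w_1,w_2\in F(w)$ for any $w\in S\setminus\{u,w_1,w_2\}$. By \eqref{key}, $w$ has a neighbor in $F(v)\subseteq N(u)$, contrary to $T_u=\emptyset$. Hence $\sigma(v)\le1$ and $|F(v)|\le2$. A secant in $S$ does not have $u$ as its partner. Therefore every secant $v$ satisfies $|F(v)\cap Y_u|\le2$.

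Assume that $|R_u|\ge3$, and take any three vertices of $R_u$. At most three secants are adjacent to two of them. By \eqref{cover}, each $y\in Y_u$ lies in $F(v)$ for one of these secants $v$. Thus
\[
q-1\le q-\sigma(u)=|Y_u|\le6.
\]
This proves the claim for $q\ge8$.

Let $q=7$. Then $u$ has exactly one neighbor $u'\in S$. Since $s$ is even, \eqref{Rsize} gives $s=6$ and $|R_u|=|R_{u'}|=4$. Equality holds above for every choice of three vertices. So there are six secants, one for each pair in $R_u$, and each satisfies $|F(v)\cap Y_u|=2$. As $\sum_{y\in Y_u}|F(y)|=12$, every other vertex $v$ has $F(v)\cap Y_u=\emptyset$. By \eqref{key}, a secant has at most three neighbors in $F(u)$. Any other vertex has at most two, and at most one unless it lies in $R_{u'}$. Hence at most $6\cdot3+4=22$ pairs in $F(u)=S\cup R_u$ have a common neighbor.

On the other hand, let $x\in R_u$. Since $\sigma(x)\le 2$, one of the three secants adjacent to $x$, say $v$, lies outside $S$. Then $F(v)\subseteq Y_u$ and $\sigma(v)=1$, so $v\in Y_w$ for some $w\in S$. As $F(v)\cap S=\emptyset$, Claim 2 shows that $w$ has no partner, and so $T_w=\emptyset$. For each $t\in S\setminus\{u\}$, equation \eqref{key} now gives $N(v)\cap F(t)=\{w\}$. In particular $x\notin F(t)$. Thus at least $6+4\cdot5=26$ pairs in $F(u)$ have a common neighbor, a contradiction. \epf

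\clm{5} There is a vertex of $S$ with no partner.

\medskip
\pf Suppose not; this includes the case $S=\emptyset$. Let $M$ be the symmetric matrix with $M_{uu^*}=1$ for $u\in S$ and all other entries zero. All row sums of $A'=A+M$ equal $q+1$. Hence
\[
D=qI+J-(A')^2=F-AM-MA-M^2
\]
is a symmetric integer matrix which commutes with $A'$ and has all row sums equal to $1$. Also $D\le F$ entrywise. For $y\notin S$ we have $De_y=\one_{F(y)}-\sum_{u\in N(y)\cap S}e_{u^*}$, which is nonnegative if $\sigma(y)\le1$, by Claim 2.

We show that $D$ has no negative entry. Suppose that $D_{vx}=-h<0$. One of the two indices is in $S$, and we may assume that $x\in S$. For each $y\in Y_x$,
\[
\sum_{z\in N(y)}D_{vz}=(DA')_{vy}=(A'D)_{vy}\ge0.
\]
The sets $N(y)\setminus\{x\}$ with $y\in Y_x$ are pairwise disjoint, so row $v$ of $D$ has at least $h(q-2)\ge5h$ positive entries. In particular $v\in S$. With $X=F(v)\setminus(Y_{v^*}\cup\{v\})$, we have
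\[
De_v=\one_X-\sum_{z\in N(v^*)\setminus Y_{v^*}}e_z-\sum_{w\in N(v)\cap S}e_{w^*},\qquad |X|=q+1+\sigma(v)-|Y_{v^*}|\le5.
\]
It follows that $h=1$, $\sigma(v)=2$ and $|Y_{v^*}|=q-2$, and that none of the four vertices $z,w^*$ in the two sums lies in $X$. Let $K$ be the triangle of $G[S]$ containing $v$. Then $X\cap S=S\setminus K$. The vertex $v^*$ has a neighbor in $S$, and this neighbor must be in $K$. So $v^*\in K$, and all four vertices lie in $K$. Two of them coincide, and therefore $D_{vx'}\le-2$ for some $x'\in S$. But we have just shown that every negative entry equals $-1$.

Thus $D$ is a permutation matrix. Since $0\le D_{vv}=\sum_z\big(A'_{vz}-(A'_{vz})^2\big)$, all entries of $A'$ are $0$ or $1$. So $A'$ is a $(q+1)$-regular linear graph, whose loops are at the vertices $u=u^*$. Let $u\ne w$ be two such vertices. Then $1\ge((A')^2)_{uw}=(A^2)_{uw}+2A_{uw}$, so $A_{uw}=0$. By Claim 1, $(A^2)_{uw}=0$ as well, that is, $D_{uw}=1$. Hence there are at most two loops, contrary to Lemma \ref{excess1}. \epf

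\clm{6} No vertex of $S$ has a partner.

\medskip
\pf Claims 4 and 5 give $s\ge q$, and so $s\ge8$. If $u$ has a partner, then
\[
q-2\le|Y_{u^*}|\le|R_u|\le q+2+2\sigma(u)-s\le q-2.
\]
Hence $s=8$, $\sigma(u)=2$ and $R_u=Y_{u^*}$. In the same way $\sigma(u^*)=2$. As $3\nmid s$, some $w\in S$ has $\sigma(w)\le1$. Both neighbors of $u$ in $S$ lie in $F(w)$, so $|N(w)\cap F(u)|\ge2$ by \eqref{key}. Then $w$ has a neighbor in $R_u=Y_{u^*}$, which is impossible since $w\ne u^*$. \epf

By Claims 3 and 6, no two vertices of $S$ have a common neighbor. Hence $sq\le|V|$ and $s\le q+1$. By Claim 4, $s\ge q+\sigma(u)$ for every $u\in S$. Add a new vertex and join it to all of $S$. If $s=q$, then $q$ is even and $S$ is independent, so a loop at the new vertex produces a $(q+1)$-regular linear graph. This contradicts Lemma \ref{oneloop}. Therefore $s=q+1$, and the new graph is $(q+1)$-regular and $C_4$-free. This proves Lemma \ref{extend}, and with it Theorem \ref{mainub}. \epf

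\subsection{Proof of Theorem \ref{main}}
We first prove the lower bound. In a $C_4$-free graph with $q^2+q+1$ vertices and minimum degree at least $q$, two non-adjacent vertices have at most $(q^2+q-1)-(2q-1)=q^2-q$ common non-neighbors. So it is enough to find such a graph. If $q$ is a prime power, we take $ER_q$, as in \cite{FRS}.

If $q+1$ is a power of two, let $H_q$ be the graph on the $q^2+2q$ nonzero vectors of $\mathbb F_{q+1}^2$ in which $x$ and $y$ are adjacent when $x_1y_2+x_2y_1=1$. This well-known graph has no loops, is $(q+1)$-regular and is $C_4$-free. The $q$ nonzero multiples of a fixed vector have pairwise disjoint neighborhoods. Deleting $q-1$ of them gives the required graph.

The upper bound is Theorem \ref{mainub} for $q\ge7$, and it is due to Tse \cite{Tse} for $q=4$. Let $q=5$, and suppose that there is a Ramsey graph $G$ on $32$ vertices. Claim 1 applies, so $G$ has $96-s/2$ edges. A $C_4$-free graph on $32$ vertices has at most $92$ edges \cite{SXX}, and hence $s\ge8$. A component of $G[S]$ with $1$, $2$ or $3$ vertices covers, together with its neighbors, at least $6$, $9$ or $12$ vertices respectively. These sets are disjoint for different components. Thus $4s\le32$, with equality only if $3\mid s$, a contradiction.

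Finally, let $q=11$. If the Ramsey number exceeds $134$, then Lemma \ref{extend} gives a $12$-regular $C_4$-free graph on $135$ vertices. In any such graph, two non-adjacent vertices have at most $133-23=110$ common non-neighbors. So it belongs to $\mathcal G(11)$, and the Ramsey number is $136$ by \eqref{frs}. \epf

\section{Proof of Theorem \ref{regular}}\label{sec3}
We need two algebraic lemmas. Recall (see \cite{Wa}) that for a root of unity $\zeta$, the rings of integers of $\Q(\zeta)$ and $\Q(\zeta+\zeta^{-1})$ are $\Z[\zeta]$ and $\Z[\zeta+\zeta^{-1}]$, and that $2$ is unramified in these fields if $\zeta$ has odd order.

\begin{lemma}\label{nonsquare}
Let $q\ge3$ be an odd integer, and let $\zeta$ be a root of unity such that $\theta=\zeta+\zeta^{-1}$ is irrational. Then $q-\theta$ is not a square in $\Q(\theta)$.
\end{lemma}
\pf Suppose that $\lambda^2=q-\theta$ with $\lambda\in\Q(\theta)$. Then $\lambda\in\Z[\theta]$.

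Assume first that $4$ divides the order of $\zeta$. Then $1,\zeta$ is a basis of $\Z[\zeta]$ over $\Z[\zeta^2]$. Write $\lambda=u+\zeta v$ in this basis. Comparing the coefficients of $\zeta$ in $\lambda^2=q-\zeta(1+\zeta^{-2})$ gives $\theta=-2\zeta uv$. So $\theta/2$ is a nonzero algebraic integer with all conjugates in $(-1,1)$, which is impossible.

Otherwise $\zeta=\pm\omega^2$ for a root of unity $\omega$ of odd order. Put $\eta=\omega+\omega^{-1}$. Then $\Z[\eta]=\Z[\theta]$ and $\theta=\pm(\eta^2-2)$. We compute that $(q+\eta)^2-\lambda^2=2\gamma$, where
\[
\gamma=\begin{cases}
\eta^2+q\eta+\binom q2-1,&\text{if }\theta=\eta^2-2,\\[2pt]
q\eta+\binom q2+1,&\text{if }\theta=2-\eta^2.
\end{cases}
\]
Thus $2$ divides $(q+\eta-\lambda)^2$. As $2$ is unramified, $\lambda\equiv q+\eta\pmod2$, and hence $\lambda^2\equiv(q+\eta)^2\pmod4$. So $\gamma\in2\Z[\eta]$. In the second case this is false, since $q$ is odd and $1,\eta$ belong to a $\Z$-basis of $\Z[\eta]$. In the first case it forces $\eta$ to have degree two, so $\omega$ has order $5$. Then the norm of $q-\theta$ is $q^2+q-1$, which is not a square. \epf

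\begin{lemma}\label{rank}
Let $\mathcal O$ be a discrete valuation ring of characteristic zero with prime element $\pi\nmid2$. Let $M$ be a $2c\times2c$ matrix over $\mathcal O$ with $\tr M=0$ and $M^2=\alpha I$, where $\pi^2\nmid\alpha$. If $\rho\in\mathcal O$ and $\rho^2\equiv\alpha\pmod\pi$, then $M+\rho I$ has rank $c$ modulo $\pi$.
\end{lemma}
\pf The characteristic polynomial of $M$ is $(x^2-\alpha)^c$. If $\pi\nmid\alpha$, then $M$ is diagonalizable modulo $\pi$, and each of its distinct eigenvalues $\pm\rho$ has multiplicity $c$. If $\pi\mid\alpha$, then $\pi\mid\rho$ and $\alpha/\pi$ is a unit. Since $Mx=\pi y$ implies $My=(\alpha/\pi)x$, the kernel and the image of $M$ modulo $\pi$ coincide. The rank is $c$ in both cases. \epf

Now let $G$ be a $d$-regular $C_4$-free graph on $d^2-d+3$ vertices. The order is odd, so $d$ is even. Assume that $d\ge4$, and put $q=d-1$. The graph $D=qI+J-A^2$ of pairs with no common neighbor is $2$-regular, and $AD=DA$. In this section a {\it cycle} always means a component of $D$. The eigenvalues of a cycle of length $\ell$ are the numbers $\zeta+\zeta^{-1}$ with $\zeta^\ell=1$.

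Let $E_\theta$ be the $\theta$-eigenspace of $D$ in $\one^\perp$. It is invariant under $A$, and $A^2=(q-\theta)I$ on it. So the trace of $A$ on $E_\theta$ is $s_\theta\sqrt{q-\theta}$, where $s_\theta$ is the multiplicity of $\sqrt{q-\theta}$ minus that of $-\sqrt{q-\theta}$. This trace lies in $\Q(\theta)$, because $E_\theta$ has a basis over that field. By Lemma \ref{nonsquare},
\begin{equation}\label{special}
s_\theta=0\text{ unless $\theta\in\{0,\pm1,\pm2\}$ and $q-\theta$ is a perfect square.}
\end{equation}
We also have
\begin{equation}\label{traces}
0=\tr A=d+\sum_\theta s_\theta\sqrt{q-\theta},\qquad \tr(AD)=2d+\sum_\theta\theta s_\theta\sqrt{q-\theta}.
\end{equation}
If a cycle is a triangle, then the corresponding diagonal block of $A$ commutes with $J-I$. So its three vertices induce a regular subgraph of $G$. No two of them have a common neighbor, so this subgraph has no edges. Therefore
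\begin{equation}\label{triangles}
\tr(AD)=0\text{ if all cycles are triangles.}
\end{equation}

Let $L$ be the least common multiple of the cycle lengths. The next lemma is modeled on the fixed subplanes of collineations studied by Baer \cite{Ba}.

\begin{lemma}\label{sub}
Let $p$ be a prime divisor of $L$, and let $W\ne V$ be the union of the cycles whose length divides $L/p$. If $W\neq\emptyset$, then $G[W]$ is $d'$-regular for some $d'\equiv d\pmod p$, it has $d'^2-d'+3$ vertices, and its pairs with no common neighbor are the edges of $D[W]$. Moreover, if $p=2$, then $q-2$ is a perfect square.
\end{lemma}
\pf Orient the cycles, so that $D=P+P^{-1}$ for a permutation $P$ of $V$. Put $h=L/p$. Then $W$ is the set of fixed points of $P^h$, and all other orbits of $P^h$ have size $p$. The matrix $P^h+P^{-h}$ is a polynomial in $D$, so it commutes with $A$. For $w\in W$ and $x\in V$ this gives
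\[
A_{w,P^hx}+A_{w,P^{-h}x}=2A_{w,x}.
\]
Hence $N(w)$ is invariant under $P^h$, and $p$ divides $|N(w)\setminus W|$. Also, a vertex $x\notin W$ has at most one neighbor in $W$, because any such neighbor is adjacent to $P^hx$ as well.

Let $A_W$ and $D_W$ be the submatrices indexed by $W$, and let $\Delta$ be the diagonal matrix of the degrees in $G[W]$. We have shown that $A_W^2=\Delta-I+J-D_W$. Since $A_W$ commutes with $D_W$, it commutes with $\Delta+J$. Comparing entries, we see that non-adjacent vertices of $G[W]$ have the same degree. If $G[W]$ were not regular, then it would have a spanning complete bipartite subgraph, which must be a star. The ends of an edge of $D[W]$ avoiding the center of the star would then have a common neighbor. So $G[W]$ is $d'$-regular for some $d'$, and the row sums of $A_W^2$ give $|W|=d'^2-d'+3$.

Let $p=2$. Then $P^h=P^{-h}$ is an automorphism of $G$. For $x\notin W$, the vertices $x$ and $P^hx$ are opposite on an even cycle. Hence they have a unique common neighbor, which is fixed by $P^h$. So $W\neq\emptyset$ and $A\one_W=(d'-1)\one_W+\one$. The projection of $\one_W$ onto $\one^\perp$ is therefore a nonzero vector of $E_2$ on which $A$ acts as $d'-1$. Thus $q-2=(d'-1)^2$. \epf

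\noindent{\bf Proof of Theorem \ref{regular}.} Let $G$ be a counterexample with $d$ as small as possible. Then $d\ge6$, so at most one of the numbers $q-2,\dots,q+2$ is a square. By \eqref{special} and \eqref{traces}, there is exactly one $\theta$ with $s_\theta\ne0$. It satisfies $d-1-\theta=\rho^2$ and $d=-s_\theta\rho$ for an integer $\rho\ge2$. In particular $\rho$ divides $\theta+1$.

If $\theta=2$, then $\rho=3$ and $d=12$. So $\theta\ne2$, and $q-2$ is not a square. By Lemma \ref{sub}, all cycles are odd. The only possible integer eigenvalues of an odd cycle are $2$ and $-1$. Hence
\[
\theta=-1,\qquad d=\rho^2,\qquad s_{-1}=-\rho,\qquad\rho\ge4.
\]
In particular $3\mid L$. By \eqref{traces} we have $\tr(AD)=3d$, so $L>3$ by \eqref{triangles}.

Choose a prime $p$ dividing $L/3$. It is odd. Let $p^k$ be the largest power of $p$ dividing $L$, let $m=\operatorname{lcm}(3,p^k)\ge9$, and define $W$ as in Lemma \ref{sub}. Among the cycles of length divisible by $3$, let $c_0$ lie in $W$ and $c_1$ lie outside $W$. The latter are exactly the cycles of length divisible by $m$.

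An eigenvector of $D$ is determined on a cycle by its values at two consecutive vertices. Fix two consecutive vertices on each of the $c_0+c_1$ cycles. The $(-1)$-eigenvectors which are supported on one cycle and have values $(1,0)$ or $(0,1)$ at these vertices form a basis of $E_{-1}$. Let $M$ be the integer matrix of $A$ in this basis. Since $M^2=\rho^2I$ and $s_{-1}=-\rho$,
\begin{equation}\label{small}
\operatorname{rank}(M+\rho I)=c_0+c_1-\rho/2\le c_0+c_1-2.
\end{equation}
We shall show that the rank is already larger than this modulo $p$.

Let $\zeta$ have order $m$, and put $\mu=\zeta+\zeta^{-1}$ and $\pi=\mu+1=\zeta^{-1}(\zeta^3-1)/(\zeta-1)$. The norms of $\zeta^3-1$ and $\zeta-1$ from $\Q(\zeta)$ to $\Q$ are $p^2$ and $1$ if $p\ge5$, and they are $27$ and $3$ if $p=3$. So the norm of $\pi$ from $\Q(\mu)$ to $\Q$ is $\pm p$, and $\Z[\mu]/(\pi)=\mathbb F_p$.

The space $E_\mu$ is supported on the $c_1$ cycles of length divisible by $m$. Choose a basis of $E_\mu$ by the same rule as before, and let $M_1$ be the matrix of $A$ in this basis. Its entries lie in $\Z[\mu]$. The basis vectors are computed along each cycle from the recurrence $f_{i+1}=\mu f_i-f_{i-1}$, and $\mu\equiv-1\pmod\pi$. Hence they are congruent modulo $\pi$ to the corresponding basis vectors of $E_{-1}$. Listing the cycles in $W$ first, we obtain
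\begin{equation}\label{block}
M\equiv\begin{pmatrix}M_0&0\\ *&M_1\end{pmatrix}\pmod\pi,
\end{equation}
where $M_0$ is the integer matrix of $A_W$ on the $(-1)$-eigenspace of $D_W$.

We have $M_1^2=(q-\mu)I=(\rho^2-\pi)I$, and $\tr M_1=0$ by \eqref{special}. Whether or not $p$ divides $\rho$, the number $\rho^2-\pi$ is not divisible by $\pi^2$. Lemma \ref{rank}, applied in the localization of $\Z[\mu]$ at $(\pi)$, shows that $M_1+\rho I$ has rank $c_1$ modulo $\pi$.

\medskip\noindent{\bf Claim:} $M_0+\rho I$ has rank at least $c_0-1$ modulo $p$.

\medskip
\pf We may assume that $c_0\ge2$, so that $|W|\ge6$. By Lemma \ref{sub} and the minimality of $d$, the degree $d'$ of $G[W]$ is $4$ or $12$. Also $M_0^2=d'I$ and $d'\equiv\rho^2\pmod p$. If $d'=12$, then $\tr M_0=0$ since $12$ is not a square, and Lemma \ref{rank} over $\Z_{(p)}$ gives rank $c_0$.

Let $d'=4$, and write $s'_\theta$ for the numbers $s_\theta$ of $G[W]$. As $\rho\equiv\pm2\pmod p$ and $p$ is odd, the rank in question is the multiplicity of one of the eigenvalues $\pm2$ of $M_0$. These multiplicities are $c_0\pm s'_{-1}/2$, so $s'_{-1}$ is even and it suffices to show that $|s'_{-1}|<4$. Applying \eqref{special} and \eqref{traces} to $G[W]$, we get
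\[
4+s'_2+2s'_{-1}=0\qquad\text{and}\qquad\tr(A_WD_W)=-6s'_{-1}.
\]
If all cycles in $W$ are triangles, then $s'_{-1}=0$ by \eqref{triangles}. Otherwise the $15$ vertices of $W$ form at most four cycles. Then $|s'_2|\le3$, and so $|s'_{-1}|<4$. \epf

By \eqref{block}, the matrix $M+\rho I$ has rank at least $c_0+c_1-1$ modulo $p$, and hence also over $\Q$. This contradicts \eqref{small} and proves the theorem. \epf

\section{Proof of Theorem \ref{stars}}\label{sec4}
Let $j\in\{2,3\}$, and suppose that $G$ is a $(C_4,B^{(1)}_{m^2+j})$-Ramsey graph on $m^2+m+1+j$ vertices. All its degrees are at least $m+1$. Counting the paths of length two from a vertex $v$ gives $m\,d(v)\le m^2+m+j$. As $m\ge4$, the graph $G$ is $(m+1)$-regular.

\medskip
\noindent{\bf Proof of (1).} For $j=2$, Theorem \ref{regular} forces $m=11$. This proves the upper bound. If $m+1$ is a power of two, delete $m-2$ multiples of a fixed vector from the graph $H_m$ of Section \ref{sec2}. The remaining graph is $C_4$-free, has $m^2+m+2$ vertices and has minimum degree at least $m$. Its complement has maximum degree at most $m^2+1$, which gives the lower bound. \epf

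\noindent{\bf Proof of (2).} Let $j=3$ and let $m$ be even. Then $D=mI+J-A^2$ is a cubic graph, and $|N(x)\cap D(x)|$ is odd for every $x$ by \eqref{parity}. Suppose that $D(x)\subseteq N(x)$. Choose $y\in N(x)\setminus D(x)$ and $y'\in N(y)\cap D(y)$. By \eqref{comm}, $y'$ has a neighbor $x'\in D(x)$, and then $xyy'x'$ is a $4$-cycle. So $N(x)\cap D(x)$ always consists of a single vertex $\bar x$, and the edges $x\bar x$ form a perfect matching.

Put $b_{xy}=|N(x)\cap D(y)|$. Then $b_{xy}=b_{yx}$ and $b_{xx}=1$. For $x\ne y$ we cannot have both $x\in N(\bar y)$ and $y\in N(\bar x)$, since $G$ is $C_4$-free. As $b-1\le\binom b2$ for integers $b\ge 0$, it follows that
\begin{equation}\label{count}
2\sum_y\sum_{x\in N(\bar y)}(b_{xy}-1)\le\sum_y\sum_x\binom{b_{xy}}2.
\end{equation}
The inner sum on the right counts the pairs in $D(y)$ which are not edges of $D$. The inner sum on the left counts those of them which contain $\bar y$. Let $t$ be the number of triangles of $D$ containing an edge of the matching. Then \eqref{count} gives $2(2|V|-2t)\le3|V|-3t$, that is, $t\ge|V|$. So each of the $|V|/2$ matching edges lies in two triangles of $D$. Hence $x$ and $\bar x$ always have the same closed neighborhood in $D$, and $D$ is a disjoint union of copies of $K_4$.

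The eigenvalues of $D$ are now $3$ and $-1$. Since $\tr A=0$ and $\tr(AD)=|V|$, the traces of $A$ on the two eigenspaces in $\one^\perp$ are $|V|/4-(m+1)=m(m-3)/4$ and $-|V|/4$. These nonzero rational numbers are integer multiples of $\sqrt{m-3}$ and $\sqrt{m+1}$, respectively. Thus $m-3$ and $m+1$ are both squares, which is impossible for $m\ge4$. \epf

\end{document}
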